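\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\title{Global convergence of the EM algorithm for group testing\\
with imperfect assays, unequal pools or many traits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joint prevalences of several traits are often estimated from pooled tests by
maximizing a likelihood that need not be concave. Haber and Malinovsky gave an
EM-based method for finding the global maximizer when there are two traits, one
pool size and no testing errors. We remove each of these restrictions in turn.
Call a sample regular if its likelihood has exactly one local maximizer on the
closed parameter space and EM converges to it from every positive starting value.
For two traits and known sensitivities and specificities above $1/2$, a sample is
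regular whenever both marginal prevalence estimates are below $1/2$, and this
constant is optimal. For error-free tests, we determine all designs for which
every sample is regular. With two traits, they are exactly the designs with at
most two pool sizes. For error-free tests on any number of traits, a sample of
equal pools is regular whenever at most $1/4$ of the pools are positive, and
$1/4$ cannot be replaced by any constant above $3/8$. The guarantees hold at every
sample size and include estimates on the boundary.
\end{abstract}

\section{Introduction}
A multiplex assay applied to a pool of specimens reports which of several traits
occur in the pool. It does not report whether two traits came from the same
individual. The joint distribution of the traits can nevertheless be estimated
from such data, often with far fewer tests than individual screening requires.
Designs for this purpose are studied in \cite{HOR,Li}, an EM algorithm allowing
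for testing errors and retesting is developed in \cite{TMB}, and Bayesian methods
for two or more traits are given in \cite{Warasi}.

For one trait and error-free tests, the likelihood is unimodal whatever the pool
sizes (see, for example, \cite{OM}). With several traits, the maximum likelihood
estimator (MLE) frequently lies on the boundary, and general EM theory \cite{Wu}
does not say whether a computed solution is a global maximizer. The closest
earlier work is that of Haber and Malinovsky \cite{HM}, who treat two traits,
error-free tests and a common pool size. They show that when the closed form
estimate is inadmissible, the MLE gives probability zero to carrying both traits,
and they compute it by EM on that face of the parameter space. They leave
misclassification untreated and warn that starting values then require care. We
are not aware of a subsequent finite-sample guarantee of global convergence for
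imperfect multiplex assays, unequal pools or more than two traits.

This paper gives such guarantees in all three settings, together with
counterexamples that mark their limits. Theorem~\ref{th:mis} covers
misclassification under a sharp condition on the observed marginal frequencies.
Theorem~\ref{th:design} classifies the error-free designs that need no condition
on the data. Theorem~\ref{th:many} covers any number of traits under a condition
that does not depend on that number.

The common approach is to show that the first-order conditions force a strict
local maximum, although the log-likelihood is not concave. Two tools are
borrowed. Convergence of the iterates follows from the \L ojasiewicz inequality
by the method of Absil, Mahony and Andrews \cite{AMA}. Log-concavity on certain
faces comes from Levin and Learned-Miller \cite{LLM}, who derive it from the
theory of Br\"and\'en and Huh \cite{BH}.

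\section{Statistical model}
There are $d$ traits. The \emph{type} of an individual is the set
$u\subseteq\{1,\dots,d\}$ of traits it carries. Types are independent with
distribution $p=(p_u)$ in the closed probability simplex $\Delta$. We test $n$
disjoint pools of sizes $k_1,\dots,k_n$, and put $N=\sum_i k_i$. The
\emph{status} of a pool is the union of the types of its members. An error-free
test returns the status as its result. In general, the probability of the
observed result $z_i$ of pool $i$ is
\[
f_i(p)=\sum_{u_1,\dots,u_{k_i}}
P(z_i\mid u_1\cup\dots\cup u_{k_i})\,p_{u_1}\cdots p_{u_{k_i}}.
\]
This is a homogeneous polynomial with nonnegative coefficients. The
log-likelihood is $\ell=\sum_i\log f_i$. Local maximizers are taken relative to
$\Delta$ and are required to have finite log-likelihood.

For $d=2$ we write the types as $00,10,01,11$ and use the coordinates
\[
a=p_{00}+p_{01},\qquad b=p_{00}+p_{10},\qquad c=p_{00}.
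\]
The marginal prevalences are $1-a$ and $1-b$. The status of a pool of size $k$ has
distribution
\begin{equation}\label{eq:theta}
\theta_{00}=c^k,\quad \theta_{01}=a^k-c^k,\quad \theta_{10}=b^k-c^k,\quad
\theta_{11}=1-a^k-b^k+c^k .
\end{equation}

\section{Maximum likelihood estimation}
We first note that $\ell$ need not be concave in $p$, contrary to
\cite[Lemma 1]{HM}. For $k=2$, $p_{11}=1/2$ and $p_{10}=p_{01}=s<1/4$, we have
$\theta_{11}=3/4+2s^2$, whose logarithm is strictly convex. Concavity therefore
fails when the result $11$ is sufficiently frequent. That lemma is not used here.
All proofs are deferred to Appendix~\ref{app}.

\subsection{EM algorithm}
Let $g_u=N^{-1}\partial\ell/\partial p_u$, computed from the homogeneous
polynomials $f_i$. Euler's identity gives $\sum_up_ug_u=1$. With the individual
types as complete data, the EM algorithm \cite{DLR} is
\begin{equation}\label{eq:em}
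p_u^{(t+1)}=p_u^{(t)}g_u(p^{(t)}).
\end{equation}
Starting values are always assumed to have all coordinates positive. A point with
finite $\ell$ is \emph{stationary} if $g_u\le1$ for all $u$. Equality then holds
whenever $p_u>0$. Every local maximizer is stationary. For $d=2$, the derivatives
of $\ell$ in the coordinates $(a,b,c)$ are
\begin{equation}\label{eq:g}
\ell_a=N(g_{01}-g_{11}),\quad \ell_b=N(g_{10}-g_{11}),\quad
\ell_c=N(g_{00}-g_{01}-g_{10}+g_{11}).
\end{equation}

\begin{definition}
A sample is \emph{regular} if $\ell$ has exactly one local maximizer on $\Delta$
and \eqref{eq:em} converges to it from every positive starting value. A
\emph{spurious maximum} is a local maximizer that is not global.
\end{definition}

In particular, a regular sample has a unique MLE. The first lemma reduces
regularity to a local question.

\begin{lemma}\label{lm:em}
\leavevmode
\begin{itemize}
\item[(a)] The EM sequence converges to a stationary point $p^*$, and
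$\sum_t\|p^{(t+1)}-p^{(t)}\|<\infty$. If $g_u(p^*)>0$, then $p_u^{(t)}>0$ for all
$t$. If $p_u^*>0$, then $\sum_t|g_u(p^{(t)})-1|<\infty$.
\item[(b)] If every local maximizer and every EM limit is a strict local
maximizer, then the sample is regular.
\item[(c)] Let $p^*$ be stationary. If it is a (strict) local maximizer on the
face $\{p:p_u=0\text{ whenever }g_u(p^*)<1\}$, then it is a (strict) local
maximizer on $\Delta$.
\end{itemize}
\end{lemma}

\subsection{Maximization over the boundary}
Concavity does hold on some faces of $\Delta$.

\begin{lemma}\label{lm:face}
\leavevmode
\begin{itemize}
\item[(a)] For error-free tests, each $f_i$ is log-concave on the face
$\{p:p_u=0\text{ for }|u|\ge2\}$. If $d=2$, it is log-concave on every facet.
\item[(b)] Suppose that each $f_i$ is log-concave on a face, and that $\ell$ is
finite and affine on a segment in this face. Then the restriction of each $f_i$
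to the face, and every polynomial factor of it, is constant on the segment.
\end{itemize}
\end{lemma}

For $k\ge2$ the map \eqref{eq:theta} is singular at $c=0$, which can create
stationary points that are not local maximizers. The next lemma is used to show
that EM avoids them.

\begin{lemma}\label{lm:escape}
Let $d=2$, and suppose that an EM limit has $p^*_{00}=0$ and
$p^*_{01},p^*_{10}>0$. Then $\ell_c(p^{(t)})<0$ for infinitely many $t$.
\end{lemma}

\subsection{Global maximum under misclassification}
Let $d=2$, and let all pools have size $k\ge2$. The test for trait $j$ has known
sensitivity $1-\alpha_j$ and specificity $1-\beta_j$, where
$0\le\alpha_j,\beta_j<1/2$. As in \cite{TMB}, the two tests are independent given
the status of the pool. Put $J_j=1-\alpha_j-\beta_j$, and let $\nu_j$ be the
fraction of pools that test negative for trait $j$. The usual one-trait
prevalence estimate \cite{TLP} is
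\[
\tilde p_j=1-\left(\frac{\nu_j-\alpha_j}{J_j}\right)^{1/k},
\]
where the ratio is truncated to $[0,1]$.

\begin{theorem}[Misclassification]\label{th:mis}
\leavevmode
\begin{itemize}
\item[(a)] A sample is regular if, for each $j\in\{1,2\}$,
\begin{equation}\label{eq:H}
\tilde p_j<\tfrac12,\qquad\text{or}\qquad
\tilde p_j<1\ \text{ and }\ \alpha_j\beta_{3-j}=0 .
\end{equation}
\item[(b)] If $\alpha_1\beta_2>0$ or $\alpha_2\beta_1>0$, then for every $k\ge2$
some sample with $\tilde p_1,\tilde p_2<1$ has a spurious maximum.
\item[(c)] For every $\rho\in(1/2,1]$ there are a pool size, error rates and a
sample with $\tilde p_1,\tilde p_2<\rho$ that has a spurious maximum.
\end{itemize}
\end{theorem}

The condition $\tilde p_j<1/2$ says that $\nu_j>\alpha_j+J_j2^{-k}$, and is very
mild. For $k=10$ and error rates of $5\%$, it is enough that for each trait at
least $5.1\%$ of the pools test negative. Part (b) shows that the assays for which
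\eqref{eq:H} relaxes this condition are exactly the right ones, and part (c) shows
that $1/2$ is the best universal constant.

The proof also extends the boundary theorem of \cite{HM}. Under \eqref{eq:H},
either the MLE maximizes the likelihood over all probability vectors $\theta$, or
it has $p_{11}=0$. The main step is the following curvature bound.

\begin{lemma}\label{lm:curv}
Assume \eqref{eq:H}. Let $p$ be stationary with $c>0$ and
$g_{00}=g_{01}=g_{10}=1>g_{11}$. Then the Hessian at $p$ of the restriction of
$\ell$ to the plane $p_{11}=0$ is negative definite.
\end{lemma}

\subsection{Global maximum with unequal pool sizes}
For error-free tests, the designs that need no condition on the data can be
listed completely.

\begin{theorem}[Classification of error-free designs]\label{th:design}
Fix $d$ and a nonempty set $\mathcal K$ of positive integers. Every error-free
sample with pool sizes in $\mathcal K$ is regular if and only if
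\[
d=1,\qquad\text{or}\qquad \mathcal K=\{1\},\qquad\text{or}\qquad
d=2\ \text{ and }\ |\mathcal K|\le2 .
\]
In every other case some sample has a spurious maximum.
\end{theorem}

The model of \cite{HM} is the case $d=2$, $|\mathcal K|=1$. The theorem includes
samples with no negative pool, for which the convergence argument in \cite{HM}
rests on numerical evidence. Two pool sizes arise when leftover specimens form a
smaller pool, or when a pilot sample is used to choose the pool size for a second
sample.

\subsection{Global maximum with many traits}
By Theorem~\ref{th:design}, some condition on the data is necessary when
$d\ge3$. Call a pool \emph{positive} if at least one trait is detected in it, and
let $m$ be the number of positive pools.

\begin{theorem}[Any number of traits]\label{th:many}
Suppose that the tests are error-free.
\begin{itemize}
\item[(a)] For any $d$ and any pool sizes, a sample is regular if
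$m\max_ik_i\le N/4$. For equal pools, this condition is $m/n\le1/4$.
\item[(b)] For every $y>3/8$ there are $d$ and a sample of equal pools with
$m/n<y$ that has a spurious maximum.
\end{itemize}
\end{theorem}

\section{Discussion}
The conditions of Theorems~\ref{th:mis}--\ref{th:many} can be checked from the
design and the observed counts before any optimization is done. When they hold,
one run of the ordinary EM algorithm yields the MLE, and there is no need to
decide beforehand on which face it lies. An unconditional guarantee is false.
Arbitrarily small testing errors, a third pool size or a third trait can each
produce a spurious maximum.

Some questions remain open. We have located the best constant in
Theorem~\ref{th:many} only within $[1/4,3/8]$. Our results do not cover
misclassification combined with unequal pools or with more than two traits. They
also do not cover unknown error rates or the retesting of individuals.

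\appendix
\section{Proofs}\label{app}

\subsection{Proof of Lemma \ref{lm:em}}
(a) Let $q_t=\sqrt{p^{(t)}}$, taken coordinatewise. Jensen's inequality and the
Hellinger lower bound for relative entropy give
\[
\ell(p^{(t+1)})-\ell(p^{(t)})\ge
N\sum_up_u^{(t+1)}\log\frac{p_u^{(t+1)}}{p_u^{(t)}}\ge N\|q_{t+1}-q_t\|^2 .
\]
The iterates thus stay in the compact set $\{\ell\ge\ell(p^{(0)})\}$, on which
$g$ is bounded. The function $F(q)=\ell(q^2)-N\|q\|^2$ is analytic near each
accumulation point of $(q_t)$. Since
\[
\partial_uF(q_t)=2Nq_{t,u}(g_u-1)=2N(\sqrt{g_u}+1)(q_{t+1,u}-q_{t,u}),
\]
we have $\|\nabla F(q_t)\|=O(\|q_{t+1}-q_t\|)$.

The \L ojasiewicz inequality \cite{Loj} states that an analytic function
satisfies $|F(q)-F(q^*)|^\omega\le C\|\nabla F(q)\|$ near any given point $q^*$,
for some $C$ and some $\omega\in(0,1)$. Let $h_t=\lim_sF(q_s)-F(q_t)$. If some
$h_t$ is zero, the sequence is eventually constant. Otherwise, covering the
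accumulation points by finitely many such neighborhoods gives
$h_t^\omega=O(\|q_{t+1}-q_t\|)$ for one $\omega\in(0,1)$. For large $t$ and some
$C'>0$, it follows that
\[
h_t^{1-\omega}-h_{t+1}^{1-\omega}\ge(1-\omega)h_t^{-\omega}(h_t-h_{t+1})
\ge C'\|q_{t+1}-q_t\| .
\]
Hence $(q_t)$ and $(p^{(t)})$ have finite length and converge. By \eqref{eq:em},
$|g_u(p^{(t)})-1|$ is summable when $p_u^*>0$.

The polynomials $f_i$ involve only those $p_u$ for which $g_u\not\equiv0$. By
induction, these coordinates stay positive. If $g_u(p^*)>1$, then $p_u^{(t)}$
would grow geometrically. So $p^*$ is stationary.

(b) Let $p'$ be a strict local maximizer, and let $B$ be a sufficiently small
relatively open ball around it. The sets
$U_\epsilon=\{p\in B:\ell(p)>\ell(p')-\epsilon\}$ shrink to $p'$ as
$\epsilon\to0$. The EM map is continuous, fixes $p'$ and does not decrease $\ell$.
It therefore maps $U_\epsilon$ into itself for small $\epsilon$.

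It follows that the EM limit depends continuously on the starting value. The
positive starting values form a connected set, and there are at most countably
many strict local maximizers. So the limit is a single point $\hat p$. For any
local maximizer $p'$, starting in $U_\epsilon$ shows that $\hat p$ is arbitrarily
close to $p'$. Hence $p'=\hat p$.

(c) Choose $u_0$ with $p^*_{u_0}>0$. Near $p^*$ we have $g_u<g_{u_0}$ for each $u$
with $g_u(p^*)<1$. Moving any mass on these types to $u_0$ strictly increases
$\ell$ and leads to a nearby point of the face. \qed

\subsection{Proof of Lemma \ref{lm:face}}
(a) We use the following fact \cite[Theorem 3.1]{LLM},
\cite[Theorems 2.30 and 3.10]{BH}: the probability that each count of a
multinomial vector lies in a prescribed interval is a log-concave function of the
cell probabilities. On the first face, a result specifies for each singleton type
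whether its count in the pool is zero or at least one. For $d=2$ this is the facet
$p_{11}=0$. On the facets $p_{01}=0$ and $p_{10}=0$, the results are again
described by such intervals. On $p_{00}=0$, the nonzero probabilities are $a^k$,
$b^k$ and the concave function $1-a^k-b^k$.

(b) Each $\log f_i$ is concave, and their sum is affine on the segment, so each is
affine there. A polynomial that agrees with an exponential on an interval is a
nonzero constant, and its factors are then constant too. \qed

\subsection{Proof of Lemma \ref{lm:escape}}
Suppose that $\ell_c(p^{(t)})\ge0$ for all large $t$. By \eqref{eq:g},
$g_{00}+g_{11}\ge g_{01}+g_{10}$ along the sequence. The right side tends to $2$,
so all $g_u(p^*)$ equal $1$ and all iterates are positive. At $p^{(t)}$, put
\[
y_t=g_{00}-1,\qquad e_t=|g_{01}-1|+|g_{10}-1|,\qquad h_t=-\log p_{00}^{(t)} .
\]
By Lemma~\ref{lm:em}(a) and the smoothness of $g$ near $p^*$, we have $y_t\to0$,
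$\sum|y_{t+1}-y_t|<\infty$ and $\sum e_t<\infty$. For large $t$ we have
$g_{11}\ge1-y_t-e_t$, and so $\log(g_{00}g_{11})\ge-2y_t^2-4e_t$. Summing over
$t$ and using $p_{11}^{(T)}\le1$ gives
\[
h_T\le C+2\sum_{t<T}y_t^2 .
\]
Choose $t_0$ with $\sum_{t\ge t_0}|y_{t+1}-y_t|\le1/24$. For $t\ge t_0$ we then
have $|y_t|\le1/24$ and $y_t^2\le2y_t\log(1+y_t)=2y_t(h_t-h_{t+1})$. Summation by
parts gives
\[
\sum_{t=t_0}^{T-1}y_t(h_t-h_{t+1})
=y_{t_0}h_{t_0}-y_{T-1}h_T+\sum_{t=t_0+1}^{T-1}(y_t-y_{t-1})h_t
\le\tfrac18\max_{t\le T}h_t .
\]
Thus $h_T\le C'+\frac12\max_{t\le T}h_t$ for all $T$, and $(h_t)$ is bounded. This
contradicts $p_{00}^*=0$. \qed

\subsection{Proof of Lemma \ref{lm:curv}}
Here and in the next proof, let $X=a^k$, $Y=b^k$ and $W=c^k$. Let $\pi_z$ be the
probability of the result $z$, and let $\bar x_z$ be its observed frequency. Put
$r_z=\bar x_z/\pi_z$ for observed results and $r_z=0$ for the others. We regard
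$L=\ell/n=\sum\bar x_z\log\pi_z$ as a function of $(X,Y,W)$. The probability of a
negative test for trait 1 is $\tilde X=\alpha_1+J_1X$, and
\begin{align}
\pi_{00}&=\alpha_1\alpha_2+\alpha_2J_1X+\alpha_1J_2Y+J_1J_2W,\notag\\
\pi_{01}&=\beta_2\tilde X+J_2\{\alpha_1(1-Y)+J_1(X-W)\}.\label{eq:pi}
\end{align}

\emph{Step 1: the first and second derivatives.}
On the plane $p_{11}=0$ we have $W=C(X,Y)=(X^{1/k}+Y^{1/k}-1)^k$. Put $q=c/(ab)$.
Since $ab-c=(1-a)(1-b)$, we have $0<q\le1$. Differentiation gives
$C_X=(qb)^{k-1}$, $C_Y=(qa)^{k-1}$ and
\[
(C_{XX},\,C_{XY},\,C_{YY})=\frac{k-1}{k}\,c^{k-2}
\left(\frac{1-b}{a^{2k-1}},\ \frac1{(ab)^{k-1}},\ \frac{1-a}{b^{2k-1}}\right).
\]
Let $\sigma=\alpha_1+J_1C_Y$ and $\tau=\alpha_2+J_2C_X$, both in $(0,1]$. Write
$\bar\sigma=1-\sigma$ and $\bar\tau=1-\tau$. Along the line
$(\dot X,\dot Y)=(\xi/J_1,\eta/J_2)$,
\[
\dot\pi_{00}=\tau\xi+\sigma\eta,\quad \dot\pi_{01}=\bar\tau\xi-\sigma\eta,\quad
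\dot\pi_{10}=-\tau\xi+\bar\sigma\eta,\quad
\dot\pi_{11}=-\bar\tau\xi-\bar\sigma\eta .
\]
Put $\lambda=r_{01}+r_{10}-r_{00}-r_{11}$, so that $L_W=-J_1J_2\lambda$. By
\eqref{eq:g}, $\lambda>0$. The vanishing of the gradient on the plane is
equivalent to
\begin{equation}\label{eq:r}
r_{01}-r_{11}=\lambda\tau,\quad r_{10}-r_{00}=\lambda\bar\tau,\quad
r_{10}-r_{11}=\lambda\sigma,\quad r_{01}-r_{00}=\lambda\bar\sigma .
\end{equation}
In particular $r_{01},r_{10}>0$, so these two results are observed and
$\pi_{01},\pi_{10}>0$. With the sum running over observed results,
\begin{equation}\label{eq:hess}
-\ddot L=\sum_z\frac{r_z\dot\pi_z^2}{\pi_z}
+\lambda\left(\frac{J_2}{J_1}C_{XX}\xi^2+2C_{XY}\xi\eta
+\frac{J_1}{J_2}C_{YY}\eta^2\right).
\end{equation}
This is positive if $\xi\eta>0$. It is also positive if exactly one of $\xi,\eta$
is zero, because then $\dot\pi_{01}$ or $\dot\pi_{10}$ is nonzero.

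Let $\xi\eta<0$. By symmetry assume $a\le b$, and put
$\gamma=\frac{k-1}{k}q^{k-1}$. Since $b(1-a)\ge a(1-b)$,
\[
C_{XY}-\sqrt{C_{XX}C_{YY}}=\frac{\gamma}{ab+\sqrt{ab(1-a)(1-b)}}\le\frac\gamma a .
\]
We also have $\dot\pi_{01}^2\ge4\sigma\bar\tau|\xi\eta|$ and
$\dot\pi_{10}^2\ge4\bar\sigma\tau|\xi\eta|$, while \eqref{eq:r} gives
$r_{01}\ge\lambda\bar\sigma$ and $r_{10}\ge\lambda\sigma$. It therefore suffices
to prove
\begin{equation}\label{eq:goal}
2\bar\sigma R_1+2\sigma R_2>\frac\gamma a,\qquad\text{where}\quad
R_1=\frac{\sigma\bar\tau}{\pi_{01}},\quad R_2=\frac{\bar\sigma\tau}{\pi_{10}} .
\end{equation}

\emph{Step 2: lower bounds for $R_1$ and $R_2$.}
Use $1-qb=(1-b)/a$ and the inequality $1-s^{k-1}\ge\frac{k-1}{k}(1-s^k)$ on
$[0,1]$. They give
\begin{align}
1-C_X&=\frac{1-b}{a}\sum_{j=0}^{k-2}(qb)^j\ge\frac{q^{k-1}}a(1-b^{k-1})
\ge\frac\gamma a(1-Y),\label{eq:CX}\\
C_Y(1-C_X)&\ge(qa)^{k-1}\frac{k-1}{k}\{1-(qb)^k\}=\frac\gamma a(X-W).\notag
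\end{align}
Since $\bar\tau=\beta_2+J_2(1-C_X)$, comparison with \eqref{eq:pi} yields
\begin{equation}\label{eq:ratio}
\sigma\bar\tau\ge\beta_2\sigma+\frac\gamma a(\pi_{01}-\beta_2\tilde X).
\end{equation}
As $\sigma\ge\gamma\tilde X$ and $a\le1$, we get $R_1\ge\gamma$. This argument did
not use $a\le b$, so $R_2\ge\gamma$ as well.

Suppose that $\beta_2=0$ or $\sigma\ge\gamma\tilde X/a$. Then \eqref{eq:ratio}
gives $R_1\ge\gamma/a$. Moreover $\sigma\le\alpha_1+(1-\alpha_1)a\le(1+a)/2$.
Hence
\[
2\bar\sigma R_1+2\sigma R_2\ge\frac{2\gamma}a\{1-\sigma(1-a)\}
\ge\frac\gamma a(1+a^2),
\]
and \eqref{eq:goal} holds.

\emph{Step 3: the remaining case.}
Now let $\beta_2>0$ and $\sigma<\gamma\tilde X/a$. The second inequality is
equivalent to $\alpha_1(\gamma/a-1)>J_1C_Y/k$. In particular $\alpha_1\beta_2>0$,
so \eqref{eq:H} gives $\tilde p_1<1/2$. By \eqref{eq:CX} and
$1-Y\ge kb^{k-1}(1-b)$,
\[
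\alpha_1(Y-C_X)\ge\alpha_1\Big(\frac\gamma a-1\Big)(1-Y)
\ge J_1C_Yb^{k-1}(1-b)=J_1(XC_X-W).
\]
Therefore
$\bar\tau\tilde X-\pi_{01}=J_2\{\alpha_1(Y-C_X)-J_1(XC_X-W)\}\ge0$. The two test
results have covariance $J_1J_2(W-XY)\le0$, and so
\[
\frac{\pi_{11}}{1-\tilde X}\le\frac{\pi_{01}}{\tilde X}\le\bar\tau .
\]
By \eqref{eq:r}, the conditional means of $r$ under $\pi$, given a negative and a
positive test for trait 1, satisfy
\[
\frac{\nu_1}{\tilde X}=r_{00}+\lambda\bar\sigma\frac{\pi_{01}}{\tilde X}
\le r_{00}+\lambda\bar\sigma\bar\tau
\le r_{00}+\lambda\bar\tau-\lambda\sigma\frac{\pi_{11}}{1-\tilde X}
=\frac{1-\nu_1}{1-\tilde X}.
\]
Thus $\nu_1\le\tilde X=\alpha_1+J_1a^k$. Since $\nu_1>\alpha_1+J_12^{-k}$, we
obtain $a>1/2$. Now \eqref{eq:goal} follows from $R_1,R_2\ge\gamma$. \qed

\subsection{Proof of Theorem \ref{th:mis}(a)}
Let $p^*$ be a local maximizer or an EM limit. By Lemma~\ref{lm:em}(b), it
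suffices to show that $p^*$ is a strict local maximizer. In the present model
\eqref{eq:g} reads
\begin{equation}\label{eq:gL}
g_{01}-g_{11}=a^{k-1}L_X,\quad g_{10}-g_{11}=b^{k-1}L_Y,\quad
g_{00}-g_{01}-g_{10}+g_{11}=c^{k-1}L_W .
\end{equation}
When $W=XY$, the two tests are independent. Then $L$ is the sum of two one-trait
log-likelihoods, which are strictly concave in $X$ and in $Y$ respectively.

\emph{Step 1: the relaxed problem.}
Let $\theta$ range over all probability vectors. Then $L$ is concave in $\theta$,
with derivatives $G_u=\sum_zr_zP(z\mid u)$ and $\sum\theta_uG_u=1$. Its maximizers
are the points at which all $G_u\le1$. We claim that there is only one.

Two maximizers $\theta,\theta'$ give the same probabilities to the observed
results. They therefore have the same $G$, and both vanish where $G_u<1$. Suppose
first that all pools give the same result for trait 1. This result is negative by
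\eqref{eq:H}. Then $G_{1j}=G_{0j}\alpha_1/(1-\beta_1)<1$ for $j=0,1$, so $X=1$, and
strict concavity in $Y$ gives $\theta=\theta'$. The same applies to trait 2.

Otherwise, suppose that $\theta\ne\theta'$. The map $\theta\mapsto\pi$ is
invertible, so $\pi\ne\pi'$ and at least two results are unobserved. The observed
results $w,w'$ must then form one of the pairs $\{00,11\}$, $\{01,10\}$. The
vector $\pi-\pi'$ is a nonzero multiple of the difference of the unit vectors at
the other two results $z,z'$. The inverse of $\theta\mapsto\pi$ is the tensor
product of the matrices
\[
\frac1{J_j}\begin{pmatrix}1-\alpha_j&-\alpha_j\\-\beta_j&1-\beta_j\end{pmatrix},
\qquad j=1,2,
\]
whose diagonal entries exceed the others in absolute value. So $\theta-\theta'$ is
nonzero at both $z$ and $z'$, and $G_z=G_{z'}=1$. This contradicts
$G_w+G_{w'}-G_z-G_{z'}=J_1J_2(r_w+r_{w'})>0$, and proves the claim.

Since $p\mapsto\theta$ is injective, $p^*$ is a strict maximizer if all $G_u\le1$
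there. We will use $g_{11}=G_{11}$, $L_X=G_{01}-G_{11}$, $L_Y=G_{10}-G_{11}$ and
$L_W=G_{00}-G_{01}-G_{10}+G_{11}$.

\emph{Step 2: $a^*>0$ and $b^*>0$.}
By symmetry, suppose that $a^*=0$. We have $\nu_1>\alpha_1$, and $\alpha_1>0$
because $\ell(p^*)$ is finite. Differentiating in $X$ along $W=XY$ gives
\begin{equation}\label{eq:push}
L_X+Y^*L_W=J_1\Big(\frac{\nu_1}{\alpha_1}-\frac{1-\nu_1}{1-\alpha_1}\Big)>0
\quad\text{at }p^* .
\end{equation}
Thus $p^*$ is not a local maximizer, and it must be an EM limit.

If $b^*<1$ and $L_X(p^*)>0$, then by \eqref{eq:gL} the positive ratio
$p_{01}^{(t)}/p_{11}^{(t)}$ eventually increases. This is impossible, since it
tends to zero. So $b^*=1$ or $L_X(p^*)\le0$. In either case \eqref{eq:push} gives
$b^*>0$ and $L_X+L_W>0$ at $p^*$. Hence $g_{00}$ and $g_{10}$ tend to $1$.

The positive ratio $p_{00}^{(t)}/p_{10}^{(t)}$ tends to zero, and at each step it
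is multiplied by
\[
1+\frac{a^{k-1}L_X+c^{k-1}L_W}{g_{10}} .
\]
It follows that $\sum_ta_t^{k-1}=\infty$ and that the numerator is negative
infinitely often. As $0\le c\le a$ and $L_X+L_W>0$ at $p^*$, this rules out both
$L_W(p^*)\le0$ and $c_t/a_t\to1$. In particular $p_{01}^{(t)}>0$ for all $t$. We
reach a contradiction by proving that $c_t/a_t\to1$.

Let $\psi_t=\log(p_{00}^{(t)}/p_{01}^{(t)})$. By \eqref{eq:gL},
\[
\psi_{t+1}-\psi_t\ge\frac{g_{00}-g_{01}}{g_{00}}
=\frac{c^{k-1}L_W+b^{k-1}L_Y}{g_{00}} .
\]
If $b^*<1$, then $b^{k-1}L_Y=g_{10}-g_{11}$ is absolutely summable by
Lemma~\ref{lm:em}(a). If $b^*=1$, then $L_Y\ge0$ and $L_{YY}<0$ at $p^*$. In that
case there are $\epsilon_1,C_1>0$ such that, near $p^*$,
\[
L_Y\ge\epsilon_1(1-Y)-C_1a^k\ge-C_1c^k ;
\]
the last step uses $1-Y\ge1-b\ge a-c$ and $a^k\le c^k+ka^{k-1}(a-c)$.

In both cases $\psi_{t+1}-\psi_t\ge\epsilon c_t^{k-1}-e_t$ for large $t$, where
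$\epsilon>0$ and $\sum|e_t|<\infty$. So $\psi_t$ is bounded below, and $c_t/a_t$
is bounded away from zero. Then $\sum c_t^{k-1}=\infty$, whence $\psi_t\to\infty$
and $c_t/a_t\to1$.

\emph{Step 3: the case $c^*=0$.}
By Step 2, $p_{01}^*,p_{10}^*>0$. Thus $g_{00}+g_{11}=g_{01}+g_{10}=2$, so all
$g_u=1$ and $L_X=L_Y=0$. Also $L_W\le0$. For a local maximizer this holds because
$c$ can be increased, and for an EM limit it follows from Lemma~\ref{lm:escape}.
Hence $G_{00}\le G_{01}=G_{10}=G_{11}=1$, and Step 1 applies.

\emph{Step 4: the case $c^*>0$.}
Here $g_{00}=1$. If $g_{11}=1$, then $G_{11}=1$, and \eqref{eq:gL} gives $G_u\le1$
for $u=01,10$, with equality when $\theta_u>0$. From $\sum\theta_uG_u=1$ we get
$G_{00}=1$, and Step 1 applies.

If $g_{11}<1$ and $g_{01}<1$, then $p^*$ lies on the edge $Y=1$, where $L$ is
strictly concave in $X$. Lemma~\ref{lm:em}(c) gives the result. The case
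$g_{11},g_{10}<1$ is symmetric. The only remaining case is covered by
Lemmas~\ref{lm:curv} and \ref{lm:em}(c). \qed

\subsection{Proof of Theorem \ref{th:mis}(b) and (c)}
By symmetry let $\alpha_1\beta_2>0$. Take the point $p^\circ$ with $b=1$ and
$c=a\in(0,1)$, and use the notation of the proof of Lemma~\ref{lm:curv} at this
point. The two tests are independent, and are negative with probabilities
$\tilde X$ and $\tau=1-\beta_2$. Let $I_j(z)$ indicate that $z$ is negative for
trait $j$. For $\lambda>0$, define frequencies by
\[
\bar x_z=r_z\pi_z,\qquad r_z=1-\lambda\{I_1(z)-\sigma\}\{I_2(z)-\tau\}.
\]
They sum to one and satisfy \eqref{eq:r}, so $g_{00}=g_{01}=g_{10}=1>g_{11}$ at
$p^\circ$. Also $\nu_1=\tilde X$ and
$\nu_2=\tau+\lambda(\sigma-\tilde X)\tau\bar\tau\ge\tau$. Hence $\tilde p_1=1-a$
and $\tilde p_2=0$. In the feasible direction $(\xi,\eta)=(1,-1)$, formula
\eqref{eq:hess} becomes
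\begin{equation}\label{eq:neg}
-\ddot L=\sum_z\frac{r_z\dot\pi_z^2}{\pi_z}
-\lambda\,\frac{k-1}{k}\left(\frac2a-\frac{J_1}{J_2}a^{k-2}(1-a)\right).
\end{equation}

For (b), take $\lambda=1$, so that all $r_z>0$, and let $a\to0$. The $\pi_z$ stay
bounded away from zero, so \eqref{eq:neg} is eventually negative.

For (c), fix $a\in(1-\rho,1/2)$, and choose $k$ with
$D=\frac{k-1}{k}\{2/a-a^{k-2}(1-a)\}>4$. Fix $\lambda\in(0,4)$ with
$8+2\lambda<\lambda D$. Let the four error rates be equal and increase to $1/2$.
Then $\sigma,\tau\to1/2$, $\pi_z\to1/4$ and $r_z\to1\pm\lambda/4>0$. The sum in
\eqref{eq:neg} tends to $8+2\lambda$, so \eqref{eq:neg} is again eventually
negative.

In both cases some $p'\in\Delta$ has $L(p')>L(p^\circ)$. Let $\bar x'$ give
frequency $\tilde X$ to $00$ and $1-\tilde X$ to $10$. For these frequencies,
$g_{00}=g_{10}=1$ and $g_{01}=g_{11}=\alpha_2/\tau<1$ at $p^\circ$. Replace
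$\bar x$ by $(1-\epsilon)\bar x+\epsilon\bar x'$. Now $g_{01},g_{11}<1$, so
$p^\circ$ is a strict local maximizer, as in Step 4 above. For small $\epsilon$
the point $p'$ is still better, and $\tilde p_1,\tilde p_2$ are unchanged.

By continuity, a spurious maximum persists near $p^\circ$ under a small change of
the frequencies. They can therefore be taken rational, which gives a sample. \qed

\subsection{Proof of Theorem \ref{th:design}: sufficiency}
If $\mathcal K=\{1\}$, the empirical distribution is the only stationary point.
If $d=1$, add a second trait that is never detected. This does not change the
stationary points, and Step 1 below applies. So let $d=2$.

\emph{Step 1: one of the results $01$, $10$ does not occur.}
Say that $01$ does not occur. The pool sizes may be arbitrary in this step. If a
stationary point had $p_{01}>0$, then $g_{01}=1$, so some pool would have result
$11$. By \eqref{eq:theta} we would have $\ell_a<0$ and hence $g_{11}>1$, which is
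impossible. Thus all stationary points lie on the facet $p_{01}=0$, and by
Lemma~\ref{lm:face}(a) they maximize $\ell$ there.

On this facet the results have probabilities of the forms $c^j$, $b^j-c^j$ and
$1-b^j$. If two different results occur, their probabilities determine $(b,c)$,
so Lemma~\ref{lm:face}(b) shows that the maximizer is unique. If only the result
$u$ occurs, the unique maximizer is $p_u=1$. There is thus one stationary point,
and the sample is regular.

\emph{Step 2: reduction to a vanishing gradient.}
From now on both results occur, and there are at most two pool sizes. Let $p^*$ be
a local maximizer or an EM limit. We show that it is a strict local maximizer.

We have $p_{01}^*,p_{10}^*>0$. Since $p_{01}$ divides $\theta_{01}$ and $p_{10}$
divides $\theta_{10}$, Lemma~\ref{lm:face} shows that $\ell$ is strictly concave,
where finite, on the facets $p_{00}=0$ and $p_{11}=0$. So Lemma~\ref{lm:em}(c)
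applies if $g_{00}<1$ or $g_{11}<1$. It remains to treat
$\ell_a=\ell_b=\ell_c=0$. Let $k$ be the smallest size used and $K>k$ the other.
If only one size is used, take any $K>k$.

\emph{Step 3: the case $c^*>0$.}
We show that the Hessian is negative definite. Because the gradient vanishes, it
suffices to find, for each nonzero velocity, one curve through $p^*$ with
$\ddot\ell<0$. The curve need not stay in $\Delta$. Let $(\xi,\eta,\zeta)$ be the
velocity of $(\log a,\log b,\log c)$.

If $\zeta=0$, take a straight line in $(a,b)$ with $c$ fixed. Then $\theta_{11}$ is
concave, while $\log(a^j-c^j)$ and $\log(b^j-c^j)$ have strictly negative second
derivatives in $a$ and $b$ respectively. So $\ddot\ell<0$.

Let $\zeta\ne0$ and $\delta=K-k$. For $j\in\{k,K\}$ put $A_j=(a/c)^j>1$,
$B_j=(b/c)^j>1$ and
\[
P_j=\frac{(a^j)''}{jc^j},\qquad Q_j=\frac{(b^j)''}{jc^j},\qquad
R_j=\frac{(c^j)''}{jc^j}.
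\]
We have $P_j=A_j\{j\xi^2+(\log a)''\}$, and similarly for $Q_j$ and $R_j$. Hence a
suitable curve realizes any values that satisfy
\begin{equation}\label{eq:compat}
\frac{P_K}{A_K}-\frac{P_k}{A_k}=\delta\xi^2,\qquad
\frac{Q_K}{B_K}-\frac{Q_k}{B_k}=\delta\eta^2,\qquad R_K-R_k=\delta\zeta^2 .
\end{equation}
Define
\begin{equation}\label{eq:E}
E_j=\frac{j(A_j\xi-\zeta)^2}{A_j-1}
=j\Big\{A_j\xi^2-\zeta^2+\frac{A_j}{A_j-1}(\xi-\zeta)^2\Big\},
\end{equation}
and define $F_j$ in the same way from $B_j$ and $\eta$. For pools of size $j$, the
second derivatives of $\log\theta_{00}$, $\log\theta_{01}$, $\log\theta_{10}$ and
$\theta_{11}$ are positive multiples of
\[
R_k-k\zeta^2,\qquad P_j-R_j-E_j,\qquad Q_j-R_j-F_j,\qquad R_j-P_j-Q_j,
\]
respectively. The result $10$ occurs, so it is enough to satisfy
\eqref{eq:compat} together with
\begin{equation}\label{eq:box}
R_k\le k\zeta^2,\qquad R_j\le P_j\le R_j+E_j,\qquad 0\le Q_j<R_j+F_j .
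\end{equation}

First note that
\begin{equation}\label{eq:strict}
E_K+\delta\zeta^2>\delta A_K\xi^2,\qquad F_K+\delta\zeta^2>\delta B_K\eta^2 .
\end{equation}
Indeed, if $E_K>0$, then $E_K>\delta E_K/K\ge\delta(A_K\xi^2-\zeta^2)$ by
\eqref{eq:E}. If $E_K=0$, then $A_K\xi^2=\zeta^2/A_K<\zeta^2$. The second
inequality is proved in the same way.

Set $R_k=R$ and $R_K=R+\delta\zeta^2$. As $P_k$ and $P_K$ range over the intervals
in \eqref{eq:box}, the quantity $P_K/A_K-P_k/A_k$ fills the interval with endpoints
\[
H_-(R)=\frac{R_K}{A_K}-\frac{R_k+E_k}{A_k},\qquad
H_+(R)=\frac{R_K+E_K}{A_K}-\frac{R_k}{A_k}.
\]
By \eqref{eq:strict}, $H_+(0)>\delta\xi^2$. The inequalities of Cauchy--Schwarz
and Bernoulli give
\[
\zeta^2\le\Big(K\xi^2+\frac{k(\xi-\zeta)^2}{A_k-1}\Big)
\Big(\frac1K+\frac{A_k-1}{k}\Big),\qquad
\frac1K+\frac{A_k-1}{k}\le\frac{A_K}{K}.
\]
With \eqref{eq:E}, these show that
\[
H_-(k\zeta^2)=\frac{K\zeta^2}{A_K}-k\xi^2-\frac{k(\xi-\zeta)^2}{A_k-1}
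\le\delta\xi^2 .
\]
Take $R=k\zeta^2$ if $H_+(k\zeta^2)\ge\delta\xi^2$. Otherwise take
$R\in(0,k\zeta^2)$ with $H_+(R)=\delta\xi^2$. In both cases $R>0$ and suitable
$P_k,P_K$ exist. Finally, $Q_k=0$ and $Q_K=\delta B_K\eta^2$ satisfy
\eqref{eq:compat} and \eqref{eq:box}, by $R>0$ and \eqref{eq:strict}.

\emph{Step 4: the case $c^*=0$.}
No pool has result $00$. Let $r_z^j$ be the number of pools of size $j$ with result
$z$, divided by the probability of that result, and let it be zero if there are no
such pools. With $D_j=r_{11}^j-r_{01}^j-r_{10}^j$,
\[
\ell_a=\sum_jja^{j-1}(r_{01}^j-r_{11}^j),\quad
\ell_b=\sum_jjb^{j-1}(r_{10}^j-r_{11}^j),\quad
\ell_c=\sum_jjc^{j-1}D_j .
\]
If $D_k(p^*)>0$, then $\ell_c>0$ at nearby points with $c>0$. So $p^*$ is not a
local maximizer, and by Lemma~\ref{lm:escape} it is not an EM limit.

If $D_k(p^*)<0$, then $\ell(a,b,c)<\ell(a,b,0)$ at nearby points with $c>0$. The
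function $\ell(a,b,0)$ is strictly concave with zero gradient at $p^*$, so $p^*$ is
a strict local maximizer.

If $D_k(p^*)=0$, then $r_{01}^k-r_{11}^k$ and $r_{10}^k-r_{11}^k$ are nonpositive
and not both zero. From $\ell_a=\ell_b=0$ we get $r_{01}^K,r_{10}^K\ge r_{11}^K$,
with at least one strict inequality. Hence $D_K<0$. Near $p^*$, replacing $c^K$ by
zero in the terms from pools of size $K$ therefore increases $\ell$, strictly if
$c>0$. Since $K/k>1$, the resulting function is concave in $(a^k,b^k,c^k)$. It has
zero gradient in these coordinates at $p^*$, and it is strictly concave on $c=0$.
Again $p^*$ is a strict local maximizer, and Lemma~\ref{lm:em}(b) completes the
proof. \qed

\subsection{Proof of Theorem \ref{th:design}: necessity}
\emph{Two traits and three sizes $j_1<j_2<j_3$.}
Let $\ell_0$ be the log-likelihood of two pools of size $j_3$ with results $01$ and
$10$, together with $x$ pools of size $j_2$ with result $11$. The concave function
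\[
\ell_0(a,b,0)=j_3\log(ab)+x\log(1-a^{j_2}-b^{j_2})
\]
is maximized at $a=b=a_0$, where $a_0^{j_2}=j_3/(2j_3+xj_2)$. Choose $x$ so large
that $a_0<1/2$. Since $j_2<j_3$, there is a small $c_0>0$ with
$\ell_0(a_0,a_0,c_0)>\ell_0(a_0,a_0,0)$.

Let $\ell_1$ be the log-likelihood of two pools of size $j_1$ with results $01$ and
$10$. For rational $\epsilon>0$, the function $\ell_0+\epsilon\ell_1$ is
proportional to the log-likelihood of a sample. Its maximizer $p_\epsilon$ on
$c=0$ tends to $(a_0,a_0,0)$ as $\epsilon\to0$. Near $p_\epsilon$, its derivative
in $c$ is negative for $c>0$, because the negative term of order $c^{j_1-1}$
dominates. So $p_\epsilon$ is a local maximizer. For small $\epsilon$, it is worse
than $(a_0,a_0,c_0)$.

\emph{At least three traits and one size $k\ge2$.}
Take three pools with results $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$. Types contained
in none of these sets have $g_u=0$. Let $\Delta_1$ be the face spanned by
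$\emptyset,\{1\},\{2\},\{3\}$. Let $\Delta_2$ be the face spanned by $\emptyset$
and the three pairs.

On both faces each $f_i$ is log-concave, by the fact quoted in the proof of
Lemma~\ref{lm:face}. The probability of the result $\{1,2\}$ is divisible by
$p_{\{1\}}p_{\{2\}}$ on $\Delta_1$ and by $p_{\{1,2\}}$ on $\Delta_2$, and likewise
for the other two results. By Lemma~\ref{lm:face}(b), $\ell$ has unique maximizers
$p'$ on $\Delta_1$ and $p''$ on $\Delta_2$. Both are symmetric in the three traits.

At $p''$, the derivatives of $f_i$ in $p_{\{1\}}$ and in $p_\emptyset$ agree for
the first two pools. For the third pool, the former is zero and the latter is
positive. Thus $g_{\{1\}}<g_\emptyset\le1$, and $p''$ is a strict local maximizer
by symmetry and Lemma~\ref{lm:em}(c).

If $k=2$, each $f_i(p'')$ equals $\max_s(2s-5s^2)=1/5$. Putting mass $1/3$ on each
singleton gives $f_i=2/9$, so $p''$ is spurious.

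Let $k\ge3$. Put $s=p'_{\{1\}}$, $A=(1-s)^{k-1}$, $B=(1-2s)^{k-1}$ and
$C=(1-3s)^{k-1}$. At $p'$,
\[
g_{\{1,2\}}:g_{\{1\}}:g_\emptyset=A:2(A-B):3(A-2B+C).
\]
If $s=1/3$, then $A=2^{k-1}B>2B$. Otherwise $g_\emptyset=g_{\{1\}}$, which gives
$A+3C=4B$. Together with $AC<B^2$, this yields $(A-B)(A-3B)>0$, so $A>3B$. In both
cases $g_{\{1,2\}}<g_{\{1\}}=1$, and $p'$ is a strict local maximizer too.

If $\ell(p')\ne\ell(p'')$, we are done. Otherwise let $f$ be the probability of the
result $\{1\}$ in a pool of size $k$, so that $f(p'')=0<f(p')$. Choose a small
closed ball $U$ around $p''$ on which $f<f(p')$ and on which $p''$ is the unique
maximizer of $\ell$. Replicate the sample $M$ times and add one pool with result
$\{1\}$. The new log-likelihood $M\ell+\log f$ is smaller throughout $U$ than at
$p'$. For large $M$, its maximum over $U$ is attained off the boundary of $U$ in
$\Delta$. This maximum is spurious. \qed

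\subsection{Proof of Theorem \ref{th:many}(a)}
We show that every stationary point $p$ is a strict local maximizer. Let
$k=\max_ik_i$. Some pool is negative, so $p_\emptyset>0$. If $m=0$, then $g_u=0$
for $u\ne\emptyset$ and the claim is clear. Let $m>0$, and put
\[
w=1-p_\emptyset,\qquad \mu=\frac{(k-1)w}{p_\emptyset},\qquad
H_{uu'}=\sum_i\frac{\partial_u\partial_{u'}f_i}{f_i}.
\]
Replacing two members of types $u,u'$ by members of types $u\cup u',\emptyset$ does
not change the status of a pool. Hence
$p_\emptyset\,\partial_u\partial_{u'}f_i\le(k_i-1)\,\partial_{u\cup u'}f_i$. Since
$g_{u\cup u'}\le1$,
\begin{equation}\label{eq:Hb}
0\le H_{uu'}\le\frac{N(k-1)}{p_\emptyset}=N(k-1+\mu).
\end{equation}

\emph{Step 1: a bound on $\mu$.}
Let $Z_i$ be the number of members of pool $i$ with nonempty type. Under $p$ and
conditionally on the results, stationarity and \eqref{eq:Hb} give
\[
\sum_iEZ_i=N\sum_{u\ne\emptyset}p_ug_u=Nw,\qquad
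\sum_iEZ_i(Z_i-1)=\sum_{u,u'\ne\emptyset}p_up_{u'}H_{uu'}\le Nw\mu .
\]
Only the $m$ positive pools contribute to these sums. From $Z_i\le k$ we get
$w\le1/4$. The Cauchy--Schwarz inequality gives $(Nw)^2\le mNw(1+\mu)$, so
$kw\le(1+\mu)/4$. Thus $\mu\le\frac43kw\le(1+\mu)/3$, that is, $\mu\le1/2$. It
follows that $\mu=w(k-1+\mu)\le kw$.

Next, $Z_i-\binom{Z_i}2\le1$ gives $Nw(1-\mu/2)\le m$. Therefore
$\mu(1-\mu/2)\le1/4$, and
\begin{equation}\label{eq:mu}
\mu\le1-1/\sqrt2 .
\end{equation}

\emph{Step 2: a lower bound on the information.}
Let $S=\{u\ne\emptyset:g_u=1\}$. For $u\in S$, the numbers
$\kappa(u,i)=\partial_uf_i/(Nf_i)$ form a probability distribution on the positive
pools. If $z_i\ne u$, every monomial of $\partial_uf_i$ contains some $p_{u'}$ with
$u'\ne\emptyset$. In that case
$\partial_uf_i\le\sum_{u'\ne\emptyset}p_{u'}\partial_{u'}\partial_uf_i$. By
\eqref{eq:Hb},
\[
\sum_{i:\,z_i\ne u}\kappa(u,i)\le\mu .
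\]
Let $v\ne0$ be a real vector supported on $S$. Let $V_+$ and $V_-$ be the total
masses of its positive and negative parts. Put $h_i=\sum_uv_u\kappa(u,i)$ and
$\Gamma=\sum_i|h_i|$. Then
\[
\Gamma\ge\Big|\sum_ih_i\Big|=|V_+-V_-|,\qquad
\Gamma\ge\sum_i\operatorname{sgn}(v_{z_i})h_i\ge(1-2\mu)(V_++V_-).
\]
By \eqref{eq:mu}, $1-2\mu\ge\sqrt2-1$. Hence $\Gamma>0$ and
$V_+^2+V_-^2\le(2+\sqrt2)\Gamma^2$.

\emph{Step 3: the Hessian.}
The function $\Phi(p)=\ell(p)-N\log\sum_up_u$ is invariant under scaling and equals
$\ell$ on $\Delta$. Its first derivative at $p$ in the direction $v$ is zero. By
\eqref{eq:Hb} and $\sum h_i^2\ge\Gamma^2/m$, its second derivative satisfies
\begin{align*}
\frac{\ddot\Phi}{N}
&=\frac1N\sum_{u,u'}H_{uu'}v_uv_{u'}+(V_+-V_-)^2-N\sum_ih_i^2\\
&\le(k-1+\mu)(V_+^2+V_-^2)+\Gamma^2-4k\Gamma^2\\
&\le\big\{(k-\tfrac12)(2+\sqrt2)+1-4k\big\}\Gamma^2<0 .
\end{align*}
Every point near $p$ in the face spanned by $S\cup\{\emptyset\}$ is a multiple of
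some $p+v$, with $v$ small and supported on $S$. So $p$ is a strict local
maximizer on that face. Parts (c) and (b) of Lemma~\ref{lm:em} finish the proof.
\qed

\subsection{Proof of Theorem \ref{th:many}(b)}
Choose a rational $\lambda\in(1/2,1)$ with $\lambda-\lambda^2/2<y$. For
$\epsilon\ge0$ put $y_2=\lambda^2/2-\epsilon$, $y_1=\lambda-2y_2$ and
\[
\Psi(s,t)=y_1\log s+y_2\log(t+s^2/2)-s-t .
\]
When $\epsilon=0$, the derivative of $\Psi$ in $s$ along the curve
$t=(\lambda^2-s^2)/2$ is $\{\lambda(1-\lambda)-s(1-s)\}/s$. This is negative for
$1-\lambda<s<\lambda$. We can therefore fix a small rational $\epsilon>0$ with
$y_2>0$, $y_1+y_2<\min(y,1)$ and
\begin{equation}\label{eq:better}
\Psi(1-\lambda,\lambda-\tfrac12)>\Psi(\lambda,0).
\end{equation}

Take pools of size $k$. Let a fraction $y_1$ of the results be spread equally over
the $d$ singletons and a fraction $y_2$ equally over the $\binom d2$ pairs. Let the
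other pools be negative. Let $p(s,t)$ give mass $x_1=s/(kd)$ to each singleton,
mass $x_2=t/\{k\binom d2\}$ to each pair, and mass $c=1-(s+t)/k$ to $\emptyset$.
The probabilities of a negative result, a given singleton and a given pair are
\[
c^k,\qquad(c+x_1)^k-c^k,\qquad(c+2x_1+x_2)^k-2(c+x_1)^k+c^k .
\]
Multiply the last two by $d$ and $\binom d2$ respectively. As $d\to\infty$, these
polynomials in $(s,t)$ converge coefficientwise to
\[
sc^{k-1}\qquad\text{and}\qquad tc^{k-1}+\frac{k-1}{2k}s^2c^{k-2}.
\]
Now let $k\to\infty$. Up to an additive constant, $\ell(p(s,t))/n$ converges to
$\Psi(s,t)$, together with its first derivatives, locally uniformly on $s>0$,
$t\ge0$.

By Lemma~\ref{lm:face}(a) and symmetry, $\ell$ has a maximizer of the form
$p(s^*,0)$ on the face $\{p:p_u=0\text{ for }|u|\ge2\}$. The strictly concave
function $\Psi(s,0)$ is maximized at $s=\lambda$, so $s^*\to\lambda$. At
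$p(s^*,0)$, every pair $u$ satisfies
\[
g_u-1=\frac1n\frac{\partial}{\partial t}\ell(p(s^*,t))\Big|_{t=0}
\longrightarrow\frac{2y_2}{\lambda^2}-1<0,
\]
and larger types have $g_u=0$. Take $k$ large and then $d$ large. By
Lemma~\ref{lm:em}(c), $p(s^*,0)$ is a local maximizer on $\Delta$. By
\eqref{eq:better}, it is not global. \qed

\end{document}
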